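\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{slashed}

\title{Right-Handed Photons and the Stokes Vector in $B^0 \to \rho^0 \gamma$ and $B^0 \to K^{\ast} \gamma$ from QCD Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
The Stokes parameters $S_1$ and $S_3$ of the photon in $\overline{B^0} \to V \gamma$ ($V=\rho^0,\overline{K^{\ast}}$) measure the amplitude for emitting a right-handed photon. We calculate the part of this amplitude in which a charm or up loop exchanges a gluon with the spectator quark. It is of order $\alpha_s \Lambda/m_b$. In the two-particle (Wandzura--Wilczek) approximation it is a convergent convolution of leading-twist distribution amplitudes, and contains no new hadronic parameter. The kernel is obtained in closed form for real and virtual photons. The charm term is almost purely absorptive, and contributes $-0.034\pm0.012$ to $S_1$ in $\overline{B^0} \to \overline{K^{\ast}} \gamma$. In $B^0\to\rho^0\gamma$ the two loops generate a mixing-induced $CP$ asymmetry of magnitude $0.018\pm0.007$. The new term must be added to the three-particle terms known from sum rules, and is comparable to or larger than their estimated size.
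\end{abstract}

\section{Introduction}

This paper is concerned with the linear polarization of the photon in $\overline{B^0} \to \rho^0 \gamma$ and $\overline{B^0} \to \overline{K^{\ast}} \gamma$. Sehgal and van Leusen \cite{SvL} observed that intermediate states with charm carry a large dynamical phase, and thereby alter the Stokes vector of the photon. They modelled these states by a $D$-meson loop, with a purely electric amplitude and a free strength $-1\le\xi\le1$. Here we obtain the strength, the phase and the helicity structure of the quark-loop amplitude from perturbative QCD, for the case in which the loop interacts with the spectator through a hard gluon.

The effective Hamiltonian for $b\to d\gamma$ is
\begin{equation}
H_{\rm eff}=-\frac{G_F}{\sqrt2}\,\lambda_t\Big\{\sum_{i=1,2}C_i\left[{\cal O}_i^c+\kappa\,({\cal O}_i^c-{\cal O}_i^u)\right]+C_7{\cal O}_7+C_8{\cal O}_8\Big\}, \label{Ham}
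\end{equation}
with $\lambda_i=V_{ib}V_{id}^{\ast}$, $\kappa=\lambda_u/\lambda_t$ and ${\cal O}_2^c=(\bar d c)_{V-A}(\bar c b)_{V-A}$. The operators ${\cal O}_7$ and ${\cal O}_8$ are the photon and gluon dipoles. We omit the four-quark penguin operators, whose coefficients are a few per cent of $C_2$.

We work in the rest frame of the $B$ meson, whose velocity is $v$. The photon has momentum $q$. The vector meson has momentum $p$ along the $z$ axis and energy $E\simeq(m_B^2-q^2)/2m_B$. The complex conjugates of the two polarization vectors are called $\varepsilon$ and $\eta$. The two particles have equal helicities, and the amplitudes for helicity $\pm1$ are a common factor times $(\varepsilon\cdot\eta)\,{\cal T}_\pm$, where
\begin{equation}
{\cal T}_\pm=\frac12\left(\frac{m_B}{2E}\,{\cal T}_2\mp{\cal T}_1\right).
\end{equation}
The functions ${\cal T}_i=C_7T_i+\ldots$ are those of Ref.~\cite{BFS}, $T_i$ being the tensor form factors. For a real photon, the electric and magnetic amplitudes of Ref.~\cite{SvL} are ${\cal E}\propto i({\cal T}_-+{\cal T}_+)$ and ${\cal M}\propto{\cal T}_--{\cal T}_+$. In terms of $r={\cal T}_+(0)/{\cal T}_-(0)$, the Stokes vector defined there is
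\begin{equation}
S_1=-\frac{2\,{\rm Im}\,r}{1+|r|^2},\qquad S_2=-\frac{1-|r|^2}{1+|r|^2},\qquad S_3=\frac{2\,{\rm Re}\,r}{1+|r|^2}. \label{Stokes}
\end{equation}

Since $T_1(0)=T_2(0)$, the dipole operator gives only $r=-m_{d,s}/m_b$ \cite{AGS}. For massless light quarks ${\cal T}_+$ vanishes at leading power in $\Lambda/m_b$, also at order $\alpha_s$ \cite{BFS,BB}. Grinstein, Grossman, Ligeti and Pirjol \cite{GGLP} showed that $b\to s\gamma g$ through a charm loop produces a right-handed photon at order $\Lambda/m_b$, and estimated $|r|\sim0.1$ on dimensional grounds. The case in which the gluon is a constituent of one of the mesons has been studied with light-cone sum rules, with much smaller results \cite{BZ,BJZ,MXZ,soft}.

The case in which the gluon is absorbed by the spectator has been evaluated numerically with model wave functions depending on transverse momentum \cite{pQCD}. In Refs.~\cite{BZ,MXZ} it is assigned to the error budget, and Ball and Zwicky \cite{BZ} left its treatment in QCD factorization as an open task. Such a treatment need not succeed, because power corrections often diverge at the endpoints of the convolution integrals. The following Section shows that the two-particle term is finite, and determines it.

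\section{A hard-scattering contribution to $\overline{B^0} \to \rho^0 \gamma$}

We consider the two triangle graphs in which the quark loop of ${\cal O}_2$ emits the photon and a gluon, the gluon being absorbed by the spectator.\footnote{The left-handed amplitude of these graphs was calculated in Refs.~\cite{BFS,BB}. The function $\phi_a$ below, and the finiteness of positive-helicity spectator scattering, are familiar from the non-leptonic decays $B\to VV$ \cite{BRY}. To our knowledge, Eqs.~(\ref{main}) and (\ref{Jdef}) have not been given before.} The light quarks are massless. We set the quark--antiquark--gluon distribution amplitudes of the vector meson to zero, which is the Wandzura--Wilczek approximation \cite{BallBraun}. The isospin factor $1/\sqrt2$ of the $\rho^0$ is common to both helicities and is left out. At the lowest non-vanishing order in $\alpha_s$ and $\Lambda/m_b$, and for $q^2<4m_c^2$, the result is
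\begin{equation}
{\cal T}_+^{\rm sp}(q^2)=\frac{4\pi\alpha_sC_2}{27}\,\frac{f_Bf_Vm_V}{m_b\,m_B\,\lambda_B}\,\Big[J_c+\kappa\,(J_c-J_u)\Big]. \label{main}
\end{equation}
For a quark of mass $m$ in the loop,
\begin{align}
J(q^2)&=-\frac{m_B^3}{E}\int_0^1du\,\phi_a(u)\left[\frac{X}{\bar u}+\frac{2q^2}{m_B^2}\,(Y-X)\right], \label{Jdef}\\
\phi_a(u)&=\int_u^1\frac{du'}{u'}\,\phi_\parallel(u'). \label{phia}
\end{align}
Here $u=1-\bar u$ is the momentum fraction of the quark in the vector meson, $\phi_\parallel$ is the leading-twist chiral-even distribution amplitude, and $\lambda_B^{-1}=\int d\omega\,\phi_B^+(\omega)/\omega$. The loop functions are
\begin{align}
4m^2X&=-\frac{1}{2(a-b)}+\frac{f(a)-f(b)+2b\,[g(a)-g(b)]}{2(a-b)^2},\nonumber\\
4m^2Y&=-\frac{g(a)-g(b)}{a-b},\label{XY}\\
f(x)&=\arcsin^2\sqrt x,\qquad g(x)=\sqrt{\frac{1-x}{x}}\,\arcsin\sqrt x,\nonumber\\
a&=\frac{\bar u\,m_B^2+u\,q^2}{4m^2},\qquad b=\frac{q^2}{4m^2},\nonumber
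\end{align}
with $m^2\to m^2-i0$. We now derive these formulae, and then show that no other hard-scattering graph contributes at this order.

The outgoing quark and antiquark are on shell, with spinors $\bar\psi_1$, $\psi_2$ and momenta
\begin{equation}
k_1=u\,p+k_\perp,\qquad k_2=\bar u\,p-k_\perp,
\end{equation}
up to terms of order $k_\perp^2$ and $m_V^2$. At leading twist, a transverse meson is obtained by the replacement
\begin{equation}
\psi_2\bar\psi_1\to\tfrac14f_V^\perp\phi_\perp(u)\,\slashed\eta\slashed p. \label{tw2}
\end{equation}
With $P_{R,L}=\frac12(1\pm\gamma_5)$ one has
\begin{equation}
\slashed\eta\slashed p\,P_R=0\quad\text{for helicity }+1,\qquad \slashed\eta\slashed p\,P_L=0\quad\text{for helicity }-1. \label{chir}
\end{equation}
The quark is left-handed, $\bar\psi_1=\bar\psi_1P_R$, so (\ref{tw2}) gives no contribution to ${\cal T}_+$, whatever the rest of the graph may be. Positive helicity first arises from the chiral-even twist-three projection, which carries an explicit factor $m_V/E$. It is therefore sufficient to evaluate the partonic amplitude at leading power in the spectator momentum $l$, provided its dependence on $k_\perp$ is kept.

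We begin with the loop. The gluon has momentum $k=k_2-l$ and couples to the conserved spectator current $j$. Its virtuality $k^2=-2k_2\cdot l$ is of order $m_b\Lambda$, and has to be retained only in the gluon propagator. After a Fierz transformation, the loop is attached to the colour-octet current $c^\mu=\bar\psi_1\gamma^\mu P_Lu_b$, and by Furry's theorem only its axial vertex contributes. We write $[a\,b\,c\,d]=\epsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$. For $k^2=k\cdot j=q\cdot\varepsilon=0$, the gauge-invariant triangle amplitude \cite{Rosenberg} is a constant times
\begin{align}
R={}&X\,(q\cdot k)\,[q\,\varepsilon\,j\,c]-(Yq^2+X\,q\cdot k)\,[k\,\varepsilon\,j\,c]\nonumber\\
&+X\,(q\cdot j)\,[q\,k\,\varepsilon\,c]-X\,(k\cdot\varepsilon)\,[q\,k\,j\,c], \label{Ros}
\end{align}
where
\begin{equation}
\{X,\,Y\}=\int_0^1dy\int_0^{1-y}dx\;\frac{\{xy,\;y(1-y)\}}{m^2-y(1-y)\,q^2-2xy\,q\cdot k}
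\end{equation}
and $2q\cdot k=\bar u(m_B^2-q^2)$. The $x$ integration is elementary. The remaining integrals,
\begin{equation}
\int_0^1dy\,\Big\{\frac1y,\,1\Big\}\ln\left[1-4a\,y(1-y)\right]=\{-2f(a),\;2g(a)-2\},
\end{equation}
lead to Eq.~(\ref{XY}). The Schouten identity for the five vectors $q,k,\varepsilon,j,c$, contracted with $k$ and with $q$, gives
\begin{align}
-(q\cdot k)[k\,\varepsilon\,j\,c]-(k\cdot\varepsilon)[q\,k\,j\,c]&=(k\cdot c)[q\,k\,\varepsilon\,j],\nonumber\\
(q\cdot k)[q\,\varepsilon\,j\,c]+(q\cdot j)[q\,k\,\varepsilon\,c]&=(q\cdot c)[q\,k\,\varepsilon\,j]+q^2[k\,\varepsilon\,j\,c].
\end{align}
Eq.~(\ref{Ros}) thus reduces to a single term,
\begin{equation}
R=-[d\,\varepsilon\,k\,j],\qquad d=X\,(Q\cdot c)\,q+(Y-X)\,q^2\,c, \label{Rshort}
\end{equation}
with $Q=q+k$. At leading power we may put $k=k_2$ and $Q=m_Bv-k_1$ in this expression.

Next we project on the $B$ meson. We choose the light-cone direction along the antiquark momentum, $n_-=k_2/(v\cdot k_2)$ and $n_+=2v-n_-$. The gluon propagator then depends on $l$ only through $\omega=n_-\cdot l$, for any $k_\perp$. Because $k_2\cdot j=0$, only the components of $j$ transverse to $n_\pm$ enter (\ref{Rshort}). We denote the corresponding Dirac matrices by $\gamma_T^\nu$. The $B$-meson projector \cite{BF} is proportional to
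\begin{equation}
f_B\,(1+\slashed v)\left[\phi_B^+\,\slashed n_++\phi_B^-\left(\slashed n_--\omega\,\gamma_T^\mu\frac{\partial}{\partial l_T^\mu}\right)\right]\gamma_5,
\end{equation}
and acts on $\gamma_T^\nu\psi_2$. The term $\slashed n_-$ vanishes by the Dirac equation. The derivative vanishes because the leading-power amplitude does not depend on $l_T$. What remains is $2f_B\phi_B^+(1+\slashed v)\gamma_5\gamma_T^\nu\psi_2$.

The vector $\zeta$ defined by $\zeta\cdot j=[d\,\varepsilon\,k_2\,j]$ is orthogonal to $k_2$, so that $\slashed\zeta_T\psi_2=\slashed\zeta\psi_2$. Furthermore, $\gamma_5\slashed\zeta$ is a fixed multiple of $\slashed d\slashed\varepsilon\slashed k_2-\slashed k_2\slashed\varepsilon\slashed d$, whose first term annihilates $\psi_2$. The amplitude for the $B$ meson to decay into the photon and the quark pair is therefore
\begin{equation}
H=\frac{K}{v\cdot k_2}\,\bar\psi_1\gamma^\mu P_L(1+\slashed v)\,\slashed k_2\slashed\varepsilon\left[X\,Q_\mu\,\slashed q+(Y-X)\,q^2\gamma_\mu\right]\psi_2, \label{H}
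\end{equation}
where the constant $K\propto\alpha_sC_2f_B/\lambda_B$ is the same for all helicities. We use $\bar\psi_1\slashed Q=m_B\bar\psi_1\slashed v$ together with
\begin{gather}
\slashed k_2\slashed\varepsilon\slashed q\,\psi_2=2\left[(k_2\cdot\varepsilon)\slashed q-(k_2\cdot q)\slashed\varepsilon\right]\psi_2,\nonumber\\
\gamma^\mu\slashed k_2\slashed\varepsilon\gamma_\mu=4\,k_2\cdot\varepsilon,\qquad
\gamma^\mu\slashed v\slashed k_2\slashed\varepsilon\gamma_\mu\psi_2=-4(v\cdot k_2)\,\slashed\varepsilon\,\psi_2 .
\end{gather}
The chiral-even part of $H$ then becomes $L\cdot W$, with $L^\alpha=\bar\psi_1\gamma^\alpha P_L\psi_2$ and
\begin{equation}
W=2K\left\{X\,m_B\,\frac{(k_2\cdot\varepsilon)\,q-(k_2\cdot q)\,\varepsilon}{v\cdot k_2}-2(Y-X)\,q^2\,\varepsilon\right\}. \label{W}
\end{equation}
To first order in $k_\perp$ one has $v\cdot k_2=\bar uE$ and $k_2\cdot q=\bar uEm_B$. For a transverse photon and $k_\perp=0$, the chiral-odd part of $H$ is $-2KXm_B^2\,\bar\psi_1P_R\slashed v\slashed\varepsilon\psi_2$. With (\ref{tw2}) and (\ref{chir}) it yields the left-handed amplitude
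\begin{equation}
{\cal A}_-=-2K\,m_B^2\,E\,f_V^\perp\,(\varepsilon\cdot\eta)\int_0^1du\,\phi_\perp X. \label{Aminus}
\end{equation}

It remains to project $L\cdot W$ on a meson of helicity $+1$. The rule is contained in the known twist-three projectors \cite{BF,BRY}. We rederive it in the form needed here, since the relative sign of its two terms is essential. A left-handed two-component spinor for a momentum close to the $z$ axis is proportional to $(-(k_x-ik_y)/2k^0,\,1)$. Inserting $k_1$ and $k_2$, we find
\begin{equation}
L=2\sqrt{u\bar u}\left(p+\frac{k_+}{u}-\frac{k_-}{\bar u}\right)+O(k_\perp^2),
\end{equation}
where $k_\perp=k_++k_-$, and $k_\pm$ is the component along $(0,1,\mp i,0)$. Now average $L\cdot W$ over the two-particle wave function. By rotational invariance about the $z$ axis, the term of order $k_\perp^0$ drops out, and $k_\perp$ is replaced by a multiple of $\eta\propto(0,1,-i,0)$. Hence $k_-$ does not contribute, and
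\begin{equation}
L\cdot W\;\to\;\frac{f_Vm_V}{2}\int_0^1du\,\phi_a(u)\left[\eta\cdot W+u\,\eta^\mu\frac{\partial}{\partial k_\perp^\mu}\,(p\cdot W)\right]_{k_\perp=0}, \label{rule}
\end{equation}
with a single unknown function $\phi_a$. This function is fixed by the definition of $\phi_\parallel$,
\begin{equation}
\langle V|\bar d(\tau n)\,\slashed nP_L\,d(0)|0\rangle=\frac{f_Vm_V}{2}\,(\eta\cdot n)\int_0^1du\,e^{i\tau u\,p\cdot n}\phi_\parallel(u), \label{DA}
\end{equation}
which holds for every polarization and every light-like $n$. The left side is (\ref{rule}) with $W=n\,e^{i\tau k_1\cdot n}$. Choosing $\eta\cdot n\ne0$, we obtain
\begin{equation}
\int_0^1du\,\phi_a(u)\,\frac{d}{du}\left(u\,e^{i\tau u\,p\cdot n}\right)=\int_0^1du\,\phi_\parallel(u)\,e^{i\tau u\,p\cdot n}
\end{equation}
for all $\tau$. Integration by parts gives $\phi_a(1)=0$ and $u\,\phi_a'=-\phi_\parallel$, which is Eq.~(\ref{phia}).

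For a transverse photon, Eq.~(\ref{W}) gives
\begin{align}
\eta\cdot W&=-2K\left[Xm_B^2+2(Y-X)\,q^2\right](\varepsilon\cdot\eta),\nonumber\\
p\cdot W&=-2K\,X\,m_B^2\,(k_\perp\cdot\varepsilon)/\bar u .
\end{align}
We insert this in (\ref{rule}) and use $1+u/\bar u=1/\bar u$. The right-handed amplitude is
\begin{equation}
{\cal A}_+=-K\,m_B^2\,f_Vm_V\,(\varepsilon\cdot\eta)\int_0^1du\,\phi_a\left[\frac X{\bar u}+\frac{2q^2}{m_B^2}(Y-X)\right]. \label{Aplus}
\end{equation}
The constant $K$ cancels in ${\cal A}_+/{\cal A}_-$, and the left-handed amplitude of these graphs is known. According to Eqs.~(15), (16) and (23) of Ref.~\cite{BFS}, it is
\begin{equation}
{\cal T}_-^{\rm sp}=\frac{\pi\alpha_sC_2}{27}\,\frac{f_Bf_V^\perp}{m_b\lambda_B}\int_0^1du\,\phi_\perp\,t_\perp , \label{BFSnorm}
\end{equation}
and the function $t_\perp$ in Eq.~(27) of that paper equals $-8m_B^2X$, as (\ref{Aminus}) requires. Multiplying (\ref{BFSnorm}) by ${\cal A}_+/{\cal A}_-$, and combining the two loops as in (\ref{Ham}), we arrive at Eqs.~(\ref{main}) and (\ref{Jdef}).

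The term $Y-X$ can be checked independently. For a longitudinal meson, $L\to\frac12f_V\phi_\parallel\,p$, and (\ref{W}) gives ${\cal A}_0=-2Kf_Vq^2(\varepsilon\cdot p)\int du\,\phi_\parallel\,(Y-X)$. The kernel $t_\parallel$ in Eq.~(28) of Ref.~\cite{BFS} is indeed $8m_B^2(Y-X)$, and the ratio ${\cal A}_0/{\cal A}_-$ agrees with that reference in magnitude and sign.

We turn to the other graphs with one exchanged gluon, and to tree-level annihilation. Graphs that consist of an on-shell $b\to d\gamma^{(\ast)}$ vertex times a local form factor are included in the usual way through the full form factors. They give nothing to ${\cal T}_+(0)$. Any other graph pays the factor $m_V/E$ found above. To compete with (\ref{main}), it must therefore contain a propagator of virtuality $m_b\Lambda$. This can be the spectator after emission of the photon, or the gluon attached to the spectator \cite{BFS}. Three cases remain.

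(a) The photon is emitted by the incoming spectator. The spectator field is left-handed, because its line ends either in a $V-A$ vertex or in $P_L\psi_2$. The enhanced term thus contains $\slashed\varepsilon\slashed qP_R/(q^2-2q\cdot l)$. For a real photon of helicity $+1$ the numerator vanishes, as in (\ref{chir}). For a virtual photon it is proportional to $q^2$, which removes the enhancement.

(b) The photon is emitted by the $b$ or $d$ quark, and the gluon by a quark loop. The loop is proportional to $k^2g_{\mu\nu}-k_\mu k_\nu$, and cancels the gluon pole.

(c) The photon is emitted by the $b$ or $d$ quark, and the gluon by ${\cal O}_8$. The vertex is proportional to $\slashed k_2\gamma_{T\nu}$. After the $B$-meson projection, the chiral-even part of either graph ends in $\slashed k_2\gamma_{T\nu}\,\Gamma\,\gamma_T^\nu\psi_2$, where $\Gamma$ is a combination of $1$, $\gamma_5$ and $\sigma^{\alpha\beta}$. The sum over $\nu$ removes the $\sigma^{\alpha\beta}$ with exactly one transverse index, and multiplies the other matrices by $\pm2$. These other matrices map solutions of $\slashed k_2\psi=0$ to solutions, so the expression vanishes.

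Eq.~(\ref{main}) is thus the whole non-local hard-scattering amplitude of order $\alpha_s\Lambda/m_b$ in the two-particle approximation. It is free of endpoint singularities. At $u\to0$ both $\phi_a$ and the kernel are bounded. At $u\to1$ the usual behaviour $\phi_\parallel=O(\bar u)$ gives $\phi_a=O(\bar u^2)$, while the kernel grows like $1/\bar u$ for a massive quark, and at most like $1/\bar u^2$ for a massless one.

\section{Stokes Parameters for $\overline{B^0} \to \rho^0 \gamma$}

For a real photon, Eq.~(\ref{Jdef}) simplifies to
\begin{equation}
J=\int_0^1du\,\frac{\phi_a(u)}{\bar u^2}\left[1-\frac{f(z\bar u)}{z\bar u}\right],\qquad z=\frac{m_B^2}{4m^2}. \label{J0}
\end{equation}
If $\phi_\parallel$ is expanded up to its second Gegenbauer moment,
\begin{equation}
\phi_a(u)=3\bar u^2\left[1+a_1(3-4\bar u)+a_2(6-20\bar u+15\bar u^2)\right].
\end{equation}
For the up quark the bracket in (\ref{J0}) equals one, and
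\begin{equation}
J_u=\int_0^1du\,\frac{\phi_\parallel(u)}{\bar u}=3(1+a_1+a_2).
\end{equation}
For the charm quark,
\begin{equation}
J_c=3\left[I_0+a_1(3I_0-4I_1)+a_2(6I_0-20I_1+15I_2)\right],
\end{equation}
where $I_n=1/(n+1)-F_n/z^{n+1}$ and $F_n=\int_0^zdx\,x^{n-1}f(x)$. The substitution $x=\cosh^2y$ gives
\begin{align}
F_0&=-\tfrac23\ell^3-2\ell^2\ln(1+w)+2\ell\,{\rm Li}_2(-w)+{\rm Li}_3(-w)-\zeta(3),\nonumber\\
F_1&=\left(\tfrac12-z\right)\ell^2+\sqrt{z(z-1)}\;\ell-\tfrac12z,\\
F_2&=\left(\tfrac3{16}-\tfrac12z^2\right)\ell^2+\tfrac18(2z+3)\sqrt{z(z-1)}\;\ell-\tfrac1{16}z(z+3),\nonumber\\
\ell&=\ln\left(\sqrt z+\sqrt{z-1}\right)-\frac{i\pi}{2},\qquad w=\left(\sqrt z+\sqrt{z-1}\right)^{-2}.\nonumber
\end{align}
With $m_B=5.28$ GeV and $m_c=1.4$ GeV, the moments are $I_0=0.0095-0.8960\,i$, $I_1=0.1233-0.5733\,i$ and $I_2=0.1359-0.4019\,i$. Hence
\begin{equation}
J_c=(0.03-2.69\,i)-(1.39+1.18\,i)\,a_1-(1.11-0.18\,i)\,a_2. \label{Jc}
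\end{equation}
The first term becomes $0.69-2.78\,i$ for $m_c=1.2$ GeV and $-0.56-2.43\,i$ for $m_c=1.6$ GeV. The charm loop is thus almost purely absorptive, and its absorptive part depends only weakly on $m_c$ and on the shape of $\phi_\parallel$.

To form $r$, we take the left-handed amplitude from the measured rate,
\begin{equation}
Br=\tau_{B^0}\,\frac{G_F^2\,\alpha\,|\lambda_t|^2}{32\pi^4}\,m_B^3\left(1-\frac{m_V^2}{m_B^2}\right)^3|m_b{\cal T}_-|^2, \label{Br}
\end{equation}
with an extra factor $\frac12$ for the $\rho^0$. This eliminates both $m_b$ and $T_1(0)$. We give ${\cal T}_-$ the negative sign of $C_7$, and neglect its small phase and its small term proportional to $\kappa$ \cite{BB,BJZ}. The values $Br=0.8\times10^{-6}$ \cite{LHCbrho} and $|\lambda_t|=0.0085$ give $m_b{\cal T}_-=-0.47$ GeV. Then
\begin{equation}
r^{\rm sp}=-N\left[J_c+\kappa(J_c-J_u)\right],\qquad N=\frac{4\pi\alpha_sC_2}{27}\,\frac{f_Bf_Vm_V}{m_B\lambda_B\,|m_b{\cal T}_-|}. \label{rsp}
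\end{equation}

We use $\alpha_s=0.35$ and $C_2=1.15$, appropriate to a scale near $1.5$ GeV, together with $f_B=0.19$ GeV, $\lambda_B=0.40$ GeV and $\kappa=0.014-0.423\,i$. For the $\rho$ meson we take $m_V=0.775$ GeV, $f_V=0.213$ GeV, $a_1=0$ and $a_2=0.16$ (see Ref.~\cite{BSZ}). This gives $N=5.9\times10^{-3}$, $J_c=-0.15-2.66\,i$ and $J_u=3.48$. The errors quoted below combine in quadrature $\pm0.1$ GeV in $\lambda_B$, $\pm0.2$ GeV in $m_c$, and an assumed $25\%$ for higher orders in $\alpha_s$.

For the $B^0$ decay, the ratio $r'$ of the suppressed to the dominant helicity amplitude follows from $\kappa\to\kappa^{\ast}$, and $S_1$ and $S_2$ in (\ref{Stokes}) change sign. The central values of the spectator contributions are
\begin{equation}
\begin{array}{lccc}
 & r^{\rm sp},\ r'^{\,\rm sp} & S_1^{\rm sp} & S_3^{\rm sp}\\[3pt]
\overline{B^0}\to\rho^0\gamma:\quad & \phantom{-}0.008+0.007\,i\quad & -0.014\quad & +0.016\\
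B^0\to\rho^0\gamma: & -0.005+0.025\,i\quad & +0.050\quad & -0.011
\end{array}
\end{equation}
These results have three consequences.

(a) The Stokes vector violates $CP$, which would require opposite values of $S_1$ and equal values of $S_3$ in the two decays. There is also a mixing-induced asymmetry $S_{\rho\gamma}$. The electric and magnetic final states have opposite $CP$ parity, and the mixing phase cancels the phase of $\lambda_t$. Their interference parameters are therefore $(1+r)/(1+r')$ and $-(1-r)/(1-r')$, up to a common sign. Averaging the imaginary parts gives $|S_{\rho\gamma}|=|{\rm Im}(r-r')|$ to first order, so that
\begin{equation}
|S_{\rho\gamma}^{\rm sp}|=2N\left|{\rm Im}\,\kappa\;{\rm Re}(J_u-J_c)\right|=0.018\pm0.007. \label{Srho}
\end{equation}
The value of $S_1$ in an untagged sample has the same magnitude. The contribution (\ref{Srho}) is as large as the entire uncertainty of the sum-rule prediction $S_{\rho\gamma}=0.002\pm0.016$ \cite{BJZ}. This asymmetry has recently been measured by Belle and Belle~II \cite{BelleII}.

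(b) The quark loop is not purely electric. A purely electric amplitude has equal right- and left-handed parts, whereas Eqs.~(\ref{Aminus}) and (\ref{Aplus}) give a ratio of order $m_V/m_B$. The model of Ref.~\cite{SvL} has $\Gamma_{\rm LD}/\Gamma_{\rm SD}\approx0.3\,\xi^2$, or $|r|\approx0.39\,|\xi|$ at small $\xi$. The charm term $N|J_c|=0.016$ therefore corresponds to $|\xi|\approx0.04$. The large absorptive part found in that model does survive. In fact $4m^2X$ is the same function of $a$ and $b$ as the meson-loop function used there.

(c) The same formula applies to the Dalitz pair process $\overline{B^0}\to\pi^+\pi^-e^+e^-$, with no separate assumption about the dependence on $q^2$. For left- and right-handed leptons the transverse amplitudes are proportional to
\begin{equation}
(C_9\mp C_{10})\,V_\lambda(q^2)+\frac{2m_bm_B}{q^2}\,{\cal T}_\lambda(q^2),\qquad\lambda=\pm,
\end{equation}
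where $V_\lambda$ are the helicity form factors of the $V-A$ current. One adds (\ref{main}) to ${\cal T}_+$. As usual, the perturbative up loop does not describe the light resonances locally. For $q^2\to0$, neglecting the electron mass, the distribution in the suitably oriented angle $\phi$ between the hadron and lepton planes is
\begin{equation}
\frac{d\Gamma}{d\phi}\propto1-\tfrac12\left(S_1\sin2\phi+S_3\cos2\phi\right). \label{phi}
\end{equation}

\section{Remarks on $\overline{B^0} \to \overline{K^{\ast}} \gamma$}

The calculation carries over with $d\to s$ for the quark produced in the weak decay, and $\kappa$ is now negligible. From $Br=4.2\times10^{-5}$ \cite{PDG} and $|\lambda_t|=0.041$, Eq.~(\ref{Br}) gives $m_b{\cal T}_-=-0.50$ GeV. With $m_V=0.896$ GeV, $f_V=0.204$ GeV, $a_1=0.06$ and $a_2=0.16$ \cite{BSZ}, we have $N=6.2\times10^{-3}$ and $J_c=-0.23-2.73\,i$. Thus $r^{\rm sp}=0.001+0.017\,i$, and
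\begin{equation}
S_1^{\rm sp}=-0.034\pm0.012,\qquad S_3^{\rm sp}=+0.003\pm0.008. \label{Kstar}
\end{equation}
The strange-quark mass contributes $r=-m_s/m_b\approx-0.019$ at lowest order. The two terms have nearly the same modulus and are nearly $90^\circ$ apart. The mass term appears in $S_3$, and the spectator term in $S_1$.

A term with this phase has little effect on the mixing-induced asymmetry, or on the observable $A_T^{(2)}=0.11\pm0.10\pm0.02$ measured by LHCb in $B^0\to K^{\ast}e^+e^-$ \cite{LHCb}, since both depend on ${\rm Re}\,r$. It cancels in the observable $A_T^{\rm Im}$ of that analysis, which is a $CP$ asymmetry. It should be sought in the $CP$-even coefficient of $\sin2\phi$ in (\ref{phi}), conventionally called $P_3$. At $q^2\to0$ one has $|P_3|=|S_1|/2$, to which (\ref{Kstar}) contributes $0.017\pm0.006$.

The numbers in this paper are not complete Standard Model predictions. The terms involving three-particle distribution amplitudes are also of order $\Lambda/m_b$. They depend on independent hadronic parameters, and we have not recalculated them. The sum rule of Ref.~\cite{BZ}, based on an expansion in $1/m_c$, corresponds to a real contribution to $r$ of size $0.004\pm0.007$. For $B_s\to\phi\gamma$, Ref.~\cite{MXZ} avoids that expansion and finds a mainly absorptive term, which corresponds to $|{\cal T}_+|=1.2\times10^{-3}$ with a $70\%$ error. For comparison, Eq.~(\ref{main}) gives $|{\cal T}_+^{\rm sp}|=1.8\times10^{-3}$ for the $\overline{K^{\ast}}$, with $m_b=4.8$ GeV. A three-particle term of the size found in Ref.~\cite{MXZ} would shift $S_1$ by about $0.02$. This is not contained in the errors above, and neither are corrections of order $\Lambda^2/m_b^2$.

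\section{Summary}

The right-handed amplitude induced by hard spectator scattering in $\overline{B^0}\to V\gamma^{(\ast)}$ is calculable in QCD factorization. At order $\alpha_s\Lambda/m_b$ and in the two-particle approximation, only the graphs with the photon and the gluon attached to the quark loop contribute. Their sum is the convergent convolution in Eqs.~(\ref{main}) and (\ref{Jdef}), whose hadronic input already occurs in the leading-power amplitudes. The charm loop is nearly imaginary, and contributes $S_1\approx-0.03$ in $\overline{B^0}\to\overline{K^{\ast}}\gamma$. In $B^0\to\rho^0\gamma$, the difference between the charm and up loops gives a mixing-induced asymmetry and an untagged $S_1$ of magnitude about $0.02$. A search for right-handed currents at the per cent level has to include this term, together with the three-particle contributions.

\end{document}
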